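\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Tm}{{\mathbb T}}
\newcommand{\Zm}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\cea}{c_e^*(A)}
\newcommand{\dea}{D_e(A)}
\newcommand{\kea}{K_e(A)}

\begin{document}
\title{Pulsating Front Speed-up by Flows in Three and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every periodic incompressible flow in three dimensions and
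every combustion-type reaction, the pulsating front speed equals the square root
of the effective diffusivity up to a factor $\sqrt{\log {\rm Pe}}$, where
${\rm Pe}$ is the P\'eclet number. This factor is optimal on both sides. For
ignition reactions we prove that in any dimension the front speed is comparable,
uniformly in the flow, to the mean absolute displacement of a passive tracer. This
characterizes the flows that speed up ignition fronts. We also show that the
two-dimensional speed-up criterion fails for smooth three-dimensional flows, and
we find the exact order of the front speed in the cubic cellular flow.
\end{abstract}

\section{Introduction}

We study the speed of fronts for the reaction-advection-diffusion equation
\begin{equation}\label{main-eq}
T_t+Au\cdot\nabla T=\Delta T+f(T)
\end{equation}
on $\Rm^n$, $n\ge2$, with temperature $T\in[0,1]$ and flow amplitude $A\ge 0$. By a
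{\it flow} we mean a $1$-periodic $C^{1,\delta}$ vector field $u$ with
$\nabla\cdot u=0$ and $\int_{\Tm^n}u\,dx=0$. The reaction $f\in C^{1,\delta}([0,1])$
is of {\it combustion type}: for some $\theta\in[0,1)$ it vanishes on
$[0,\theta]\cup\{1\}$ and is positive on $(\theta,1)$, and it is non-increasing near $1$.
It is an {\it ignition} reaction if $\theta>0$, and a {\it KPP} reaction if
$\theta=0$ and $f(s)\le f'(0)s$.

A pulsating front in the direction of a unit vector $e$ is a solution
$T=U(x\cdot e-ct,x)$ with $U(s,x)$ periodic in $x$, $U(-\infty,x)=1$, and
$U(+\infty,x)=0$, the limits being uniform in $x$. Such fronts exist for exactly one speed
$\cea$ when $\theta>0$, and for all $c\ge\cea$ when $\theta=0$ \cite{BH,Xin}. The basic
questions are which flows make $\cea$ large when $A\gg1$, and how large.

In two dimensions both questions are answered by the effective diffusivity
\begin{equation}\label{def-D}
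\dea=1+\int_{\Tm^n}|\nabla\chi_e|^2dx,\qquad
-\Delta\chi_e+Au\cdot\nabla\chi_e=Au\cdot e,
\end{equation}
where $\chi_e$ is periodic and has mean zero. Building on \cite{NR}, Ryzhik and Zlato\v s
\cite{RZ} proved for KPP reactions that $\cea/\sqrt{\dea}$ lies between two positive
flow-independent constants. Zlato\v s \cite{Z11} extended this to all combustion-type
reactions. In any dimension, $\dea$ is bounded in $A$ if
\begin{equation}\label{cohom}
u\cdot\nabla\phi=u\cdot e
\end{equation}
has a solution $\phi\in H^1(\Tm^n)$, and tends to infinity otherwise (see \cite{FP} and
\cite[Proposition 1.2]{RZ}). So \eqref{cohom} decides whether a planar flow speeds up
fronts, whatever the reaction.

Much less is known for $n\ge 3$. For KPP reactions, $\cea\to\infty$ when
\eqref{cohom} has no $H^1$ solution \cite{RZ}, and $\lim_{A\to\infty}\cea/A$ was
found in \cite{Z10}. For general reactions this limit is known for shear flows
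\cite{HZ}. The flow-independent comparison of $\cea$ and $\sqrt{\dea}$ is false
\cite[Theorem 5.1]{Z11}. Computations in chaotic three-dimensional flows nevertheless
suggest that the two quantities grow at the same rate \cite{LWXZ}. Our main result
shows that, up to a logarithm, this is true for all three-dimensional flows. Let
\[
\Lambda(A)=1+\log\big(1+\|Au\|_{L^2(\Tm^3)}\big).
\]

\begin{thm}\label{thm-main}
For each combustion-type reaction $f$ there is $C_f>0$ such that for any flow $u$ on
$\Rm^3$, any $A\ge0$, and any unit vector $e$,
\begin{equation}\label{main-bound}
\frac{1}{C_f\sqrt{\Lambda(A)}}\le\frac{\cea}{\sqrt{\dea}}\le C_f\sqrt{\Lambda(A)}.
\end{equation}
Moreover, there are universal $C,f_0>0$ such that if $f$ is KPP and
$f'(0)\Lambda(A)\le f_0$, then
\begin{equation}\label{main-slow}
\bigg|\frac{\cea}{2\sqrt{f'(0)\dea}}-1\bigg|\le C\sqrt{f'(0)\Lambda(A)}.
\end{equation}
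\end{thm}

In particular,
\[
\log\cea=\tfrac12\log\dea+O(\log\log A)\qquad\text{as }A\to\infty.
\]
Thus the growth exponent of the front speed is half that of the effective diffusivity
and does not depend on the reaction. Nothing is assumed about the streamlines, so the
theorem covers the ABC and Kolmogorov flows. Example~\ref{ex-shear} shows that in the
class of all flows, the lower bound in \eqref{main-bound} is optimal for every $f$ and
the upper bound is optimal for every KPP $f$. It also shows that for $n\ge4$ the
discrepancy can be a power of $\|Au\|_2$.

For ignition reactions the logarithm can be removed, in all dimensions, if
$\sqrt{\dea}$ is replaced by another quantity determined by the linear equation. Let
\begin{equation}\label{sde}
dX_t=-Au(X_t)\,dt+\sqrt2\,dB_t,\qquad \xi_t=(X_t-X_0)\cdot e,
\end{equation}
where $B_t$ is a Brownian motion and $X_0$ is uniformly distributed in a periodicity
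cell. Define
\[
\kea=\int_0^\infty \ee^{-t}\,\E|\xi_t|\,dt .
\]
This is a first moment of the displacement of a tracer, whereas $\dea$ is a second
moment. We always have $\kea\le4\sqrt{\dea}$.

\begin{thm}\label{thm-ign}
For each $n\ge 2$ and each ignition reaction $f$ there is $C_{n,f}>0$ such that for any
flow $u$ on $\Rm^n$, any $A\ge0$, and any unit vector $e$,
\[
C_{n,f}^{-1}\,\kea\le\cea\le C_{n,f}\,\kea .
\]
The lower bound holds for every combustion-type reaction.
\end{thm}

This leads to a speed-up criterion. On $\Rm\times\Tm^n$, with points $(s,x)$, let
$\tn=\nabla_x+e\,\partial_s$ and $H(s)={\bf 1}_{\{s<0\}}$. We call a function $\Psi(s,x)$ a
{\it barrier} in the direction $e$ if
\begin{equation}\label{barrier}
\Psi-H\in L^2(\Rm\times\Tm^n),\qquad \tn\Psi\in L^2(\Rm\times\Tm^n),\qquad
u\cdot\tn\Psi=0 .
\end{equation}
That is, a barrier is a transition from $1$ to $0$ which has finite energy and is
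constant along streamlines.

\begin{corollary}\label{cor-main}
Let $u$ be a flow on $\Rm^n$, $f$ an ignition reaction, and $e$ a unit vector.

(i) If there is a barrier in the direction $e$, then $\sup_A\cea<\infty$.

(ii) If there is no such barrier, then $\lim_{A\to\infty}\cea=\infty$.

(iii) If there is $w\in H^1(\Tm^n)$ with $u\cdot\nabla w=0$ and
$\int_{\Tm^n}(u\cdot e)w\,dx\ne0$, then $\liminf_{A\to\infty}\cea/A>0$. Otherwise
$\cea/A\to0$.
\end{corollary}

An $H^1$ solution $\phi$ of \eqref{cohom} gives the barrier $g(s-\phi(x))$, with $g$ a
smoothed step function. In three dimensions a barrier may exist even when there is no such
solution. In fact, \eqref{cohom} is then not the right criterion for either type of reaction.

\begin{thm}\label{thm-counter}
Let $e=(1,0,0)$. There are two $C^\infty$ flows on $\Rm^3$, symmetric across the plane
$x_1=0$, for each of which $\lim_{A\to\infty}\cea=\infty$ for all KPP reactions and
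$\sup_A\cea<\infty$ for all ignition reactions. For the first flow \eqref{cohom} has
a solution in $H^1(\Tm^3)$, and for the second it does not.
\end{thm}

Thus the occurrence of speed-up depends on the reaction. This answers negatively the
question in \cite[Remark 4 after Theorem 1.1]{Z07} whether the characterization proved
there for symmetric flows extends beyond two dimensions. We do not obtain a necessary
and sufficient condition for the speed-up of KPP fronts when $n\ge3$.

Our last result concerns the $2\pi$-periodic cellular flow
\begin{equation}\label{cell-flow}
u=(-\sin x_1\cos x_2\cos x_3,\ -\cos x_1\sin x_2\cos x_3,\ 2\cos x_1\cos x_2\sin x_3).
\end{equation}
It was shown in \cite{RZ} to speed up KPP fronts in the direction $(1,0,0)$, without a
rate. Computations of front speeds in three-dimensional cellular flows were later fitted
by a power law with exponent about $0.13$ \cite{SXZ}.

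\begin{thm}\label{thm-cell}
Let $u$ be given by \eqref{cell-flow} and let $f$ be a combustion-type reaction. Then
for all large $A$ and all unit vectors $e=(e_1,e_2,e_3)$,
\[
\cea\asymp\sqrt{\dea}\asymp |e_3|A^{1/4}+\sqrt{\log A},
\]
with constants depending only on $f$.
\end{thm}

So the speed-up in horizontal directions is not a power of $A$ at all. Here and below,
$a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Unless we
say otherwise, constants depend only on $n$ and, when a reaction is involved, on $f$.

Section~\ref{sec-ign} is devoted to Theorem~\ref{thm-ign} and
Corollary~\ref{cor-main}. In Section~\ref{sec-3d} we deduce Theorem~\ref{thm-main} from
Theorem~\ref{thm-ign} and a pointwise bound on a second-order corrector.
Section~\ref{sec-ex} treats the examples, including Theorems~\ref{thm-counter}
and~\ref{thm-cell}.

\section{Tracer displacement and front speed-up}\label{sec-ign}

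We write $\cL=\Delta-Au\cdot\nabla$, and often abbreviate $\dea,\kea,\Lambda(A),\chi_e$
to $D,K,\Lambda,\chi$. Expectation for the process \eqref{sde} started at $x$ is denoted
by $\E_x$.

\subsection{Front speeds and the tracer}

We use the following known facts \cite{BH,BHN,Xin} (see also \cite[Section 3]{Z11}).
For an ignition reaction the front is a classical solution, its speed is positive, and
$U$ is decreasing in $s$. The speed $\cea$ is non-decreasing in $f$. Every
combustion-type reaction lies between an ignition one and a KPP one, so it suffices to prove
lower bounds for the former and upper bounds for the latter. For KPP reactions,
\begin{equation}\label{var-pr}
\cea=\inf_{\lambda>0}\frac{f'(0)+\mu(\lambda)}{\lambda}.
\end{equation}
Here $\mu(\lambda)$ is the unique number for which
\begin{equation}\label{eig}
\cL\zeta+|\nabla\zeta|^2=\mu(\lambda)
\end{equation}
has a solution with $\zeta+\lambda x\cdot e$ periodic. The function $\mu$ is convex and
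$\mu(0)=0$. By the maximum principle, if $\zeta+\lambda x\cdot e$ is any periodic $C^2$
function, then $\mu(\lambda)$ lies between the minimum and the maximum of
$\cL\zeta+|\nabla\zeta|^2$.

Since $u$ is incompressible, $X_t$ is stationary as a process on $\Tm^n$. Also, the drift
does not appear in the $L^2$ energy identity, so Nash's argument (see, e.g.,
\cite[Section 5]{CKRZ}) gives $C_0\ge1$, depending only on $n$, such that
\begin{equation}\label{nash}
|\E_x g(X_1)|\le C_0\|g\|_{L^1(\Tm^n)}\qquad\text{for all $x$ and all periodic $g$}.
\end{equation}

Let $a(t)=\E|\xi_t|$ and $a_*=\sup_{t\le1}a(t)$. Stationarity gives
$a(t+s)\le a(t)+a(s)$ and $a(t)\le a(s)+a(s+t)$. Iterating the first inequality, and
integrating the second against $\ee^{-s}ds$, we get
\begin{equation}\label{a-K}
a(t)\le(1+t)a_*,\qquad \tfrac12K\le a_*\le4K .
\end{equation}
The function $\Phi=x\cdot e-\chi$ satisfies $\cL\Phi=0$ and
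$\int_{\Tm^n}|\nabla\Phi|^2dx=D$. Hence $M_t=\Phi(X_t)-\Phi(X_0)$ is a martingale, and
\begin{equation}\label{mart}
\langle M\rangle_t=2\int_0^t|\nabla\Phi(X_s)|^2ds,\qquad \E M_t^2=2Dt,\qquad
\E|\xi_t-M_t|\le2\|\chi\|_2\le\frac{\sqrt D}{\pi}.
\end{equation}
In particular, $a_*\le2\sqrt D$ and $K\le4\sqrt D$.

\subsection{The proof of Theorem \ref{thm-ign}}

Let $f$ be an ignition reaction, $c=\cea$, and $r=\sup_s f(s)/s$. By \eqref{a-K}, we need
to show that $c\asymp a_*$. The profile of the front solves
\[
-cU_s+Au\cdot\tn U=\tn\cdot\tn U+f(U)
\]
on $\Rm\times\Tm^n$. We denote integrals over this set by $\iint$. Multiply the equation
by $\eta(s/R)$ and by $\eta(s/R)U$, where $\eta\in C_c^\infty(\Rm)$ is a standard cutoff equal to $1$ near $0$.
Integrating by parts, using that $u$ has mean zero, and letting $R\to\infty$ gives the
standard identities (cf.\ \cite{Z11})
\begin{equation}\label{ident}
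\iint f(U)=c,\qquad \iint|\tn U|^2=\iint Uf(U)-\frac c2\le\frac c2 .
\end{equation}
As in \cite{CKOR,KR}, they imply
\begin{equation}\label{c-low}
\int_0^1\sqrt{f(v)}\,dv=-\iint\sqrt{f(U)}\;e\cdot\tn U\le c .
\end{equation}

For $s\in\Rm$ let $Z_t=(s+ct+\xi_t,X_t)$. This is the position of the tracer in the frame
of the front, with time running backward. It\^o's formula, applied to a time shift of
$T(-t,X_t)$, gives
\begin{equation}\label{ito}
dU(Z_t)=-f(U(Z_t))\,dt+\sqrt2\,\tn U(Z_t)\cdot dB_t .
\end{equation}
Since $X_t$ is uniformly distributed on $\Tm^n$, for any $g\ge0$ on $\Rm\times\Tm^n$ we have
\begin{equation}\label{invar}
\E\int_\Rm g(Z_t)\,ds=\iint g .
\end{equation}

{\it The lower bound.} We first show that the front has width $O(c)$ in an integral
sense; compare \cite[Theorem 3.1]{Z11}. Fix $\theta<\theta_1<\theta_2<1$ and a
non-decreasing Lipschitz function $g$ equal to $0$ on $[0,\theta_1]$ and to $1$ on
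$[\theta_2,1]$. Then $W=g(U)$ satisfies $W(1-W)\lesssim f(U)$ and
$|\tn W|\lesssim|\tn U|$. Let $w(s)$ be the average over $[0,1]^n$ of the function
$W^s(x)=W(s+x\cdot e,x)$, whose gradient is $(\tn W)(s+x\cdot e,x)$. Then
\[
w(1-w)=\int_{[0,1]^n}W^s(1-W^s)\,dx+\int_{[0,1]^n}(W^s-w)^2dx .
\]
The Poincar\'e inequality and \eqref{ident} give $\int_\Rm w(1-w)\,ds\lesssim c$. The
function $w$ decreases from $1$ to $0$, and we translate $U$ so that $w(0)=\frac12$.
Then $\int_{[0,1]^n}|W^s-H(s)|\,dx=|w-H|\le2w(1-w)$. Undoing the shift by $x\cdot e$ and using
\eqref{c-low}, we obtain
\begin{equation}\label{width}
\iint|W-H|^2\le\iint|W-H|\le Cc+\sqrt n\lesssim c .
\end{equation}
Next, \eqref{ito}, \eqref{invar}, and \eqref{ident} show that for $t\le1$,
\[
\E\int_\Rm|W(Z_t)-W(Z_0)|^2ds\lesssim\iint f(U)^2+\iint|\tn U|^2\lesssim c .
\]
By \eqref{invar} and \eqref{width}, the same bound holds with $H$ in place of $W$. But
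\[
\int_\Rm|H(s+ct+\xi_t)-H(s)|^2ds=|ct+\xi_t| .
\]
Hence $\E|ct+\xi_t|\lesssim c$ for $t\le1$, and so $a_*\lesssim c$.

{\it The upper bound.} We will show that only $O(a_*)$ of heat per unit time is produced
in, or carried into, the cold region ahead of the front. Let
$\bar U(s)=\int_{\Tm^n}U(s,x)\,dx$ and $\beta=\theta/(C_0\ee^{r})\in(0,1)$. This time we
translate $U$ so that $\bar U(c)=\beta$. Set
\[
R(s,x)=\E_x\big|U(s+c+\xi_1,X_1)-U(s+c,X_1)\big| .
\]
Since $U(\cdot,x)$ decreases from $1$ to $0$, we have
$\int_\Rm|U(s+y,x)-U(s,x)|\,ds=|y|$ for all $x$ and $y$. Therefore $\iint R=a(1)$.

By \eqref{ito}, $\ee^{rt}U(Z_t)$ is a submartingale. Together with \eqref{nash}, this
gives for $s\ge0$,
\[
U(s,x)\le \ee^r\,\E_xU(s+c+\xi_1,X_1)\le C_0\ee^r\bar U(s+c)+\ee^rR(s,x)
\le\theta+\ee^rR(s,x).
\]
As $f$ is Lipschitz and vanishes on $[0,\theta]$, it follows that
\begin{equation}\label{cold}
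\iint_{\{s>0\}}f(U)\lesssim\iint R\le a_* .
\end{equation}
Finally, \eqref{ito} yields
$\bar U(s)-\E U(Z_1)=\int_0^1\E f(U(Z_t))\,dt$, and we have
$\E U(Z_1)\le\bar U(s+c)+\int_{\Tm^n}R(s,x)\,dx$. Integrating over $s>0$ and using
\eqref{cold}, we find
\[
\beta c\le\int_0^c\bar U\,ds=\int_0^\infty\big[\bar U(s)-\bar U(s+c)\big]ds
\le a(1)+\int_0^1\E\int_{-|\xi_t|}^\infty f(U(s,X_t))\,ds\,dt\lesssim a_* .
\quad\Box
\]

\subsection{A Fourier representation of $\kea$}

For $k\in\Rm$, the function
$\psi_k(x)=\int_0^\infty\ee^{-t}\,\E_x\ee^{ikX_t\cdot e}\,dt$ solves
\begin{equation}\label{resolvent}
\psi_k-\cL\psi_k=\ee^{ikx\cdot e},
\end{equation}
and $\varphi_k=\ee^{-ikx\cdot e}\psi_k$ is periodic. Let
\[
m(k)=1-{\rm Re}\int_{\Tm^n}\varphi_k\,dx=\int_0^\infty\ee^{-t}\,\E(1-\cos k\xi_t)\,dt .
\]
Since $\int_\Rm k^{-2}(1-\cos ky)\,dk=\pi|y|$, we have
\begin{equation}\label{K-m}
K=\frac1\pi\int_\Rm\frac{m(k)}{k^2}\,dk .
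\end{equation}
Write $\nabla_k=\nabla+ike$, and for complex-valued $v\in H^1(\Tm^n)$ let
$J_k(v)=\|\nabla_kv\|_2^2+\|v-1\|_2^2$.

\begin{lemma}\label{lem-m}
We have $m(k)=J_k(\varphi_k)\le1$. If $v\in H^1(\Tm^n)$ and $u\cdot\nabla_kv=0$, then
$m(k)\le J_k(v)$.
\end{lemma}

\noindent{\bf Proof.} Let
$\langle\varphi,v\rangle_k=\int_{\Tm^n}(\nabla_k\varphi\cdot\overline{\nabla_kv}+\varphi\bar v)\,dx$,
with the norm $\|\cdot\|_k$. Equation \eqref{resolvent} says that for all $v\in H^1(\Tm^n)$,
\begin{equation}\label{weak}
\langle\varphi_k,v\rangle_k+A\int_{\Tm^n}(u\cdot\nabla_k\varphi_k)\,\bar v\,dx
=\int_{\Tm^n}\bar v\,dx .
\end{equation}
The operator $u\cdot\nabla_k$ is skew-symmetric, so the choice $v=\varphi_k$ gives
$\|\varphi_k\|_k^2=1-m(k)$. Since $J_k(v)=\|v\|_k^2-2\,{\rm Re}\int v\,dx+1$, the first
claim follows. If $u\cdot\nabla_kv=0$, then $\langle\varphi_k,v\rangle_k=\int\bar v\,dx$,
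and hence $J_k(v)-m(k)=\|v-\varphi_k\|_k^2\ge0$. $\Box$

\subsection{The proof of Corollary \ref{cor-main}}

Let $\Psi$ satisfy the first two conditions in \eqref{barrier}, and let
$v_k=1-ik\,\widehat{(\Psi-H)}(k,\cdot)$ be the Fourier transform of $-\Psi_s$ in the
variable $s$. Then $\nabla_kv_k$ is $-ik$ times the Fourier transform of $\tn\Psi$, and
Plancherel's theorem gives
\begin{equation}\label{planch}
\iint\Big(|\tn\Psi|^2+|\Psi-H|^2\Big)=\frac1{2\pi}\int_\Rm\frac{J_k(v_k)}{k^2}\,dk .
\end{equation}
If $\Psi$ is a barrier, then $u\cdot\nabla_kv_k=0$ for almost all $k$. By
Lemma~\ref{lem-m} and \eqref{K-m}, $\kea$ is at most twice the quantity \eqref{planch},
for all $A$. So (i) follows from Theorem~\ref{thm-ign}.

Conversely, the choice $v_k=\varphi_k$ defines a function $\Psi_A$ for which
\eqref{planch} equals $\kea/2$. By \eqref{resolvent}, it satisfies
\[
Au\cdot\tn\Psi_A=\tn\cdot\tn\Psi_A-(\Psi_A-H)
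\]
in the sense of distributions. Suppose that $\cea$, and hence $\kea$, is bounded along a
sequence $A_j\to\infty$. Then $\Psi_{A_j}-H$ and $\tn\Psi_{A_j}$ converge weakly in $L^2$
along a subsequence. Dividing the equation by $A_j$, we see that the limit of $\Psi_{A_j}$ is a barrier.
This proves (ii).

Let now $w$ be as in (iii), and allow constants to depend on $u,e,w$. We may assume that $w$ is real. Taking $v=w$ in
\eqref{weak} gives
\[
|k|A\,\bigg|\int_{\Tm^n}(u\cdot e)w\varphi_k\,dx\bigg|\le\sqrt{m(k)}\,\|w\|_k .
\]
Since $\|\varphi_k-1\|_2^2\le m(k)$, it follows that $m(k)\gtrsim\min\{1,k^2A^2\}$ for
$|k|\le1$. Then \eqref{K-m} yields $\kea\gtrsim A$ for $A\ge1$. If there is no such $w$,
then $\cea/A\to0$ for all KPP reactions by \cite[Theorem 1.1 and Remark 3]{Z10}, and
therefore also for $f$. $\Box$

\section{Effective diffusivity and front speed in three dimensions}\label{sec-3d}

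\subsection{The proof of Theorem \ref{thm-main}}

Let $\omega$ be the periodic mean-zero solution of
\begin{equation}\label{omega}
\cL\omega=2D-2|\nabla\Phi|^2 .
\end{equation}
It exists because the right side has mean zero. By It\^o's formula and \eqref{mart},
\begin{equation}\label{bracket}
\E_x\langle M\rangle_t=2Dt+\omega(x)-\E_x\omega(X_t).
\end{equation}
Both bounds in \eqref{main-bound} will follow from the next lemma. In view of \eqref{bracket}, it
says that the martingale $M_t$ spreads at the effective rate after time $O(\Lambda)$, wherever the tracer starts.

\begin{lemma}\label{lem-omega}
There is a universal $C_1$ such that $\|\omega\|_\infty\le C_1D\Lambda$ when $n=3$.
\end{lemma}

We defer its proof and derive the theorem. For $t\ge\Lambda$, the lemma and
\eqref{bracket} give $\sup_x\E_x\langle M\rangle_t\lesssim Dt$. The
Burkholder--Davis--Gundy inequality and the Markov property then imply
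\[
\E M_t^4\lesssim\E\langle M\rangle_t^2
=2\,\E\int_0^t\big(\langle M\rangle_t-\langle M\rangle_s\big)\,d\langle M\rangle_s
\le2\,\E\langle M\rangle_t\,\sup_x\E_x\langle M\rangle_t\lesssim(Dt)^2 .
\]
By H\"older's inequality,
\[
\E|M_t|\ge(\E M_t^2)^{3/2}(\E M_t^4)^{-1/2}\gtrsim\sqrt{Dt}.
\]
Take $t$ to be a large universal multiple of $\Lambda$. Then \eqref{mart} gives
$a(t)\gtrsim\sqrt{D\Lambda}$, while $a(t)\lesssim\Lambda K$ by \eqref{a-K}. Thus
$K\gtrsim\sqrt{D/\Lambda}$, and Theorem~\ref{thm-ign} yields the lower bound in
\eqref{main-bound}.

Next we estimate $\mu(\lambda)$ for $0<\lambda\le\lambda_1:=(32C_1D\Lambda)^{-1/2}$. Let
$\eta=\pm\lambda\sqrt{2C_1D\Lambda}$, so that $|\eta|\le\frac14$ and
$\lambda^2|\omega|\le\eta^2/2$. Put
\[
w=1-\eta+\frac{(1+\eta)^2}{2\eta}\lambda^2\omega,\qquad g=\frac{1+\eta}{2w},\qquad
\zeta=-\lambda\Phi+\frac{\eta}{1+\eta}\log w .
\]
Then $w$ lies between $1-2\eta$ and $1$, and $\zeta+\lambda x\cdot e$ is periodic. We have
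\[
\nabla\zeta=-\lambda\nabla\Phi+g\lambda^2\nabla\omega,\qquad
\cL\zeta=g\lambda^2\cL\omega-(1+\eta^{-1})\,g^2\lambda^4|\nabla\omega|^2 .
\]
Using \eqref{omega} and completing the square, we obtain
\[
\cL\zeta+|\nabla\zeta|^2=2g\lambda^2D-(2g-1-\eta)\lambda^2|\nabla\Phi|^2
-\frac1\eta\big|\eta\lambda\nabla\Phi+g\lambda^2\nabla\omega\big|^2 .
\]
The coefficient $2g-1-\eta$ has the sign of $\eta$. Hence $\mu(\lambda)$ is at most
$\frac{1+\eta}{1-2\eta}\lambda^2D$ when $\eta>0$, and at least this number when $\eta<0$.
That is,
\begin{equation}\label{mu-asymp}
\bigg|\frac{\mu(\lambda)}{\lambda^2D}-1\bigg|\le C\lambda\sqrt{D\Lambda}
\qquad\text{for }0<\lambda\le\lambda_1,
\end{equation}
with a universal $C$. Taking $\lambda=\lambda_1$ in \eqref{var-pr} gives
$\cea\le C(1+f'(0))\sqrt{D\Lambda}$ for KPP reactions. This proves the upper bound in
\eqref{main-bound}.

Finally, let $f$ be KPP with $f'(0)\Lambda$ small, and set $\lambda_*=\sqrt{f'(0)/D}$. By
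\eqref{mu-asymp}, we have $|\mu(\lambda)-\lambda^2D|\le\eps\lambda^2D$ on $[0,2\lambda_*]$, where
$\eps=2C\sqrt{f'(0)\Lambda}<1$. The choice $\lambda=\lambda_*$ in \eqref{var-pr} gives
$\cea\le(2+\eps)\sqrt{f'(0)D}$. For $\lambda\le2\lambda_*$, the quotient in \eqref{var-pr}
is at least $2(1-\eps)\sqrt{f'(0)D}$. The same holds for $\lambda\ge2\lambda_*$, because then
$\mu(\lambda)/\lambda\ge\mu(2\lambda_*)/(2\lambda_*)$ by convexity. This proves
\eqref{main-slow}. $\Box$

\subsection{The proof of Lemma \ref{lem-omega}}

The dimension enters only through the following estimate, in which $B_r$ is the ball
of radius $r$ about the origin. Its two-dimensional counterpart, which has no logarithm,
is the key step in \cite{NR,RZ}.

\begin{prop}\label{prop-sup}
There is a universal $C$ such that if $q\in C^2(\Rm^3)$ and $\cL q\ge0$, then
\[
\sup_{B_1}q\le C\big(\|q\|_{L^2(B_3)}+\sqrt\Lambda\,\|\nabla q\|_{L^2(B_3)}\big).
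\]
\end{prop}

\noindent{\bf Proof.} We combine Moser's iteration with exponential integrability on
two-dimensional spheres. The device of a cutoff that varies only on well-chosen spheres is
borrowed from \cite{BS,AD}.

We may assume that $\int_{B_3}q\,dx=0$ and $\|\nabla q\|_{L^2(B_3)}=1$. Let
$P=1+\|Au\|_{L^2(\Tm^3)}$, and let $v=\ee^{pq}$ with $p>0$, so that $\cL v\ge0$. Let
$0\le\eta\le1$ be Lipschitz and vanish outside $B_3$. Multiplying $\cL v\geq 0$ by $\eta^2v$ and using
$\nabla\cdot u=0$, we get
\[
\int|\nabla(\eta v)|^2dx\le\int v^2\big(|\nabla\eta|^2+\eta\,Au\cdot\nabla\eta\big)dx .
\]
The Sobolev and Schwarz inequalities now give
\begin{equation}\label{rev-holder}
\|\eta v\|_{L^6}\le CP^{1/2}\big(1+\|\nabla\eta\|_\infty\big)
\|v\|_{L^4(\{\nabla\eta\ne0\})} .
\end{equation}
Apply this to $v^{\sigma_j}$, where $\sigma_j=(3/2)^j$ and $j\ge0$, with cutoffs between the radii
$r_{j+1}$ and $r_j=1+2^{-j}$. The result is
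\[
\|v\|_{L^{4\sigma_{j+1}}(B_{r_{j+1}})}\le\big(C2^jP^{1/2}\big)^{1/\sigma_j}
\|v\|_{L^{4\sigma_j}(B_{r_j})} .
\]
Since $\sum_j\sigma_j^{-1}=3$, it follows that
\begin{equation}\label{moser}
\sup_{B_1}v\le CP^{3/2}\|v\|_{L^4(B_2)} .
\end{equation}

By the Poincar\'e and Chebyshev inequalities, there is a set $I\subset(2,3)$ with
$|I|\ge\frac12$ such that $\|q\|_{H^1(\partial B_r)}\le C$ for $r\in I$. The
Moser--Trudinger inequality \cite{Moser}, in the form
$\log\int_{{\mathbb S}^2}\ee^{g}\le C(1+\|g\|_{H^1({\mathbb S}^2)}^2)$, shows that
$\int_{\partial B_r}v^4\le C\ee^{Cp^2}$ for these $r$. Now take
$\eta(x)=|I\cap(|x|,3)|/|I|$ in \eqref{rev-holder}. This function equals $1$ on $B_2$. Its
gradient is at most $2$ and vanishes for almost all $x$ with $|x|\notin I$. Hence
$\|v\|_{L^6(B_2)}\le CP^{1/2}\ee^{Cp^2}$, and \eqref{moser} gives
\[
p\,\sup_{B_1}q\le C+2\log P+Cp^2 .
\]
We conclude by choosing $p=\sqrt\Lambda$. $\Box$
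\medskip

\noindent{\bf Proof of Lemma \ref{lem-omega}.} The ball $B_1$ contains a periodicity cell,
and $\|\Phi\|_{H^1(B_3)}\lesssim\sqrt D$. Proposition~\ref{prop-sup} for $\pm\Phi$
therefore gives $\|\chi\|_\infty\lesssim\sqrt{D\Lambda}$. So
$|\Phi|\lesssim\sqrt{D\Lambda}$ on $B_3$.

Let $\Omega=\max\omega\ge0$. Multiplying \eqref{omega} by $\omega$ and integrating over
$\Tm^3$, we get
\[
\|\nabla\omega\|_2^2=2\int_{\Tm^3}\omega|\nabla\Phi|^2dx\le2D\Omega .
\]
The function $q=\omega+\Phi^2$ satisfies $\cL q=2D\ge0$, as well as
\[
\|q\|_{L^2(B_3)}+\|\nabla q\|_{L^2(B_3)}\lesssim\sqrt{D\Omega}+D\sqrt\Lambda .
\]
Proposition~\ref{prop-sup} now yields
$\Omega\le\sup_{B_1}q\lesssim\sqrt{D\Lambda\Omega}+D\Lambda$, and hence
$\Omega\lesssim D\Lambda$. For the bound from below we use that the left side of
\eqref{bracket} is non-negative. With $t=1$ and \eqref{nash}, this gives
\[
\omega(x)\ge-2D-C_0\|\omega\|_{L^1(\Tm^3)}\ge-2D-2C_0\Omega .\quad\Box
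\]

\section{Examples}\label{sec-ex}

We denote the coordinate vectors by ${\bf e}_i$ and write $x=(x_1,x')$.

\subsection{Optimality of the logarithm}

\begin{example}\label{ex-shear} {\bf A thin jet.}
(Compare \cite[Section 5]{Z11}.) Let $\rho\ge0$ be smooth, supported in the unit disc of
$\Rm^2$, and have integral $1$. For small $r>0$ take $A=1$ and
\[
u=\alpha(x')\,{\bf e}_1,\qquad \alpha(x')=r^{-2}\rho(x'/r)-1\quad\text{on }
\Tm^2=[-\tfrac12,\tfrac12]^2 .
\]
Let $N=\log\frac1{4r}$. Then $\Lambda\asymp N$, and for $e=\pm{\bf e}_1$,
\[
D=1+\sum_{k\in\Zm^2\setminus\{0\}}\frac{|\hat\rho(2\pi rk)|^2}{4\pi^2|k|^2}\asymp N .
\]
Moreover, $\mu(\lambda)-\lambda^2$ is the largest eigenvalue of $\Delta\pm\lambda\alpha$ on $\Tm^2$.

If $e=-{\bf e}_1$, then $-\alpha\le1$ gives $\mu(\lambda)\le\lambda^2+\lambda$. So for
every combustion-type reaction,
\[
c^*_{-{\bf e}_1}\lesssim1\asymp\sqrt{D/\Lambda}.
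\]
If $e={\bf e}_1$ and $f$ is KPP, we use the Rayleigh quotient of
\[
w=1+\sqrt{\frac{f'(0)}{2\pi N}}\,\min\Big\{\log_+\frac1{4|x'|},\,N\Big\} .
\]
It satisfies $\|\nabla w\|_2^2=f'(0)$ and $1\le\|w\|_2\lesssim1$. Hence \eqref{var-pr} gives
\[
c^*_{{\bf e}_1}\ge\|w\|_2^{-2}\int_{\Tm^2}\alpha w^2dx'\gtrsim N\asymp\sqrt{D\Lambda}.
\]
Thus both bounds in \eqref{main-bound} are attained as $r\to0$, up to constants.

For $n\ge4$ the same construction on $\Tm^{n-1}$ has $D\asymp r^{3-n}$ and
$\|u\|_2^2\asymp r^{1-n}$, while still $c^*_{-{\bf e}_1}\lesssim1$. In this case
$c^*_{-{\bf e}_1}/\sqrt D\lesssim\|u\|_2^{-(n-3)/(n-1)}$.
\end{example}

\subsection{Chains of thin cells: the proof of Theorem \ref{thm-counter}}

Our flows consist of infinitely many chains of thin cells parallel to ${\bf e}_1$, with
narrow gaps between consecutive cells. For large $A$, the $j$-th chain has conductance
about $\kappa_j$ along its length, and exchanges heat with the surrounding fluid at a rate
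about $p_j$. We take
\[
p_j=8^{-j},\qquad r_j=\ee^{-1/p_j},\qquad \delta_j=r_j^2/\kappa_j\qquad(j\ge1),
\]
with $\kappa_j=2^{-j}$ for the first flow and $\kappa_j=1$ for the second.

Let $\rho_j(x')$ be the distance in $\Tm^2$ from $x'$ to $(2^{-j},0)$. The cylinders
$\{\rho_j\le\sqrt{r_j}\}$ are disjoint. Let $\alpha_j(x_1)$ be smooth, odd, and
$1$-periodic, with $\alpha_j=0$ where ${\rm dist}(x_1,\frac12\Zm)\le\delta_j$ and
$|\alpha_j|=1$ where ${\rm dist}(x_1,\frac12\Zm)\ge2\delta_j$. Let $\beta_j(x')$ be smooth
and supported in $\{\rho_j<2r_j\}$, with $\partial_2\beta_j=1$ on $\{\rho_j\le r_j\}$. Define
\[
u=\sum_j\eps_j\big(\alpha_j\,\partial_2\beta_j,\ -\alpha_j'\beta_j,\ 0\big),
\]
where $\eps_j>0$ decrease so fast that $u\in C^\infty$. This is a flow. Its first component is odd
in $x_1$ and the other two are even, so it is symmetric across $x_1=0$.

Suppose that $\zeta+\lambda x_1\in H^1(\Tm^3)$ and $u\cdot\nabla\zeta=0$. On almost every
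line parallel to ${\bf e}_1$ in $\{\rho_j<r_j\}$, the function $\zeta$ changes by $-\lambda$
per period, and $\partial_1\zeta=0$ outside a set of length $8\delta_j$ per period. By the Schwarz
inequality,
\begin{equation}\label{rod}
\int_{\{\rho_j<r_j\}}|\nabla\zeta|^2dx\ge\frac{\pi r_j^2\lambda^2}{8\delta_j}
=\frac\pi8\lambda^2\kappa_j .
\end{equation}

We need two families of test functions. Let $\eta_j(x')$ equal $1$ for $\rho_j\le2r_j$,
vanish for $\rho_j\ge\sqrt{r_j}$, and be linear in $\log\rho_j$ in between. Then
\begin{equation}\label{eta-j}
u\cdot\nabla\eta_j=0,\qquad\|\eta_j\|_{H^1}^2\lesssim p_j .
\end{equation}
For $d<\frac14$, let $\sigma(x_1,d)$ be the continuous function of $x_1$ which equals $x_1$
on $\frac12\Zm$, has slope $1/(4d)$ within distance $d$ of $\frac12\Zm$, and has slope $0$
elsewhere. Put
\[
\phi_j=\eta_j\,\big(\sigma(x_1,d_j(\rho_j))-x_1\big),\qquad d_j(\rho)=\delta_j+(\rho-2r_j)_+ .
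\]
This function is periodic and $|\phi_j|\le1$. Also, $\nabla\phi_j=-{\bf e}_1$ wherever the $j$-th
term of $u$ is non-zero. Both partial derivatives of $\sigma$ are bounded by $1/(4d)$ and vanish
where ${\rm dist}(x_1,\frac12\Zm)>d$. Therefore
\begin{equation}\label{phi-j}
\|\phi_j\|_{H^1}^2\lesssim p_j+\int_0^{\sqrt{r_j}}\frac{\rho\,d\rho}{d_j(\rho)}
\lesssim p_j+\kappa_j+r_j\log\frac1{\delta_j}+\sqrt{r_j}\lesssim\kappa_j .
\end{equation}

{\it Solvability of \eqref{cohom}.} If $\kappa_j=2^{-j}$, then \eqref{phi-j} shows that
$\phi=-\sum_j\phi_j$ is an $H^1$ solution. If $\kappa_j=1$, there is no such solution, by \eqref{rod} for
$\zeta=\phi-x_1$.

{\it Ignition fronts.} For $|k|\le1$ let
\[
v=\prod_{j:\ p_j\ge k^2}\ee^{ik\phi_j}\prod_{j:\ p_j<k^2}(1-\eta_j).
\]
At each point at most one factor differs from $1$, and $u\cdot\nabla_kv=0$. By
Lemma~\ref{lem-m}, \eqref{eta-j}, and \eqref{phi-j}, we have
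$m(k)\le J_k(v)\lesssim k^2+\sum_j\min\{k^2,p_j\}$. Since also $m\le1$, \eqref{K-m} gives
$\kea\lesssim1+\sum_j\sqrt{p_j}<\infty$ for all $A$. By Theorem~\ref{thm-ign}, the speeds
$\cea$ are bounded for both flows.

{\it KPP fronts.} We allow constants to depend on the sequence of amplitudes in this paragraph. Suppose that $c_e^*(A_i)$ is bounded and $A_i\to\infty$. Integration of \eqref{eig} over
$\Tm^3$ gives $\mu(\lambda)=\|\nabla\zeta\|_2^2\ge\lambda^2$. So by \eqref{var-pr}, after
passing to a subsequence, there are $\lambda_i\to\lambda\in(0,\infty)$ such that the
corresponding eigenvalues $\mu_i=\|\nabla\zeta_i\|_2^2$ are bounded. Multiply \eqref{eig}
by $\eta_j^2$ and integrate. The advection term drops out, because $u\cdot\nabla\eta_j=0$
and $u_1$ is odd in $x_1$. We obtain
\[
\int\eta_j^2|\nabla\zeta_i|^2dx=\mu_i\int\eta_j^2dx+2\int\eta_j\nabla\eta_j\cdot\nabla\zeta_i\,dx .
\]
By \eqref{eta-j}, it follows that $\int\eta_j^2|\nabla\zeta_i|^2dx\lesssim p_j$, uniformly in $i$ and $j$.
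Along a subsequence, $\nabla\zeta_i\to\nabla\zeta$ weakly in $L^2$, with
$\zeta+\lambda x_1\in H^1(\Tm^3)$. As in \cite{RZ}, division of \eqref{eig} by $A_i$ shows
that $u\cdot\nabla\zeta=0$. Then \eqref{rod} gives $\lambda^2\kappa_j\lesssim p_j$ for all $j$,
which is false for both flows. $\Box$

\subsection{The 3D cellular flow: the proof of Theorem \ref{thm-cell}}

The results of Section~\ref{sec-ign} hold for the period $2\pi$, with the same proofs and
with integrals over the torus understood as averages. We write $s_i=\sin x_i$,
$c_i=\cos x_i$, and
\begin{gather*}
\gamma=c_1c_2c_3,\qquad S=s_1^2+s_2^2,\qquad z=s_3,\\
\eps=A^{-1},\qquad\delta=A^{-1/2},\qquad N=\log A,\qquad M^2=N+e_3^2A^{1/2}.
\end{gather*}
The flow \eqref{cell-flow} is symmetric across all planes $x_i\in\pi\Zm$, and
\begin{equation}\label{derivs}
u\cdot\nabla s_1=-\gamma s_1,\qquad u\cdot\nabla s_2=-\gamma s_2,\qquad
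u\cdot\nabla z=2\gamma z .
\end{equation}
We will show that $K\gtrsim M$, that $D\lesssim M^2$, and that $\cea\lesssim M$ for KPP
reactions. Together with Theorem~\ref{thm-ign} and $K\lesssim\sqrt D$, this proves the theorem.
\medskip

{\it The lower bound.} We claim that there is a small $k_0>0$ such that for large $A$,
\begin{equation}\label{claim}
|k|\le k_0\quad\text{and}\quad m(k)\le k_0\qquad\text{imply}\qquad k^2M^2\lesssim m(k).
\end{equation}
Then $m(k)\gtrsim k^2M^2$ for all $|k|\le1/M$, and \eqref{K-m} gives $K\gtrsim M$.

Write $\psi=\psi_k$ and $m=m(k)$. By Lemma~\ref{lem-m}, the $L^2$ norms of $\nabla\psi$
and $\psi-\ee^{ikx\cdot e}$ over any fixed bounded set are $O(\sqrt m)$. We will compare
averages of $\psi$ over four parts of a tube of closed streamlines.

Fix non-negative $\eta\in C_c^\infty(1,2)$ and $\beta\in C_c^\infty(-\frac12,\frac12)$, each
with integral $1$. For $0<\ell\le10^{-2}$ define on
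${\mathcal B}=(0,\pi)\times(-\frac\pi2,\frac\pi2)\times(0,\pi)$ the function
\[
G=\eta(s_1^2z/\ell)\,\beta(s_2/s_1).
\]
It has compact support in ${\mathcal B}$, and $u\cdot\nabla G=0$ by \eqref{derivs}. On its
support $s_1^2\ge\ell$ and $|\nabla G|\lesssim s_1/\ell$. The section of the support at a fixed
$x_1$ has area $O(\ell/s_1)$. Hence $\|G\|_{H^1}^2\lesssim1/\ell$.

Let $a$ be smooth and non-decreasing, equal to $0$ on $[0,\frac\pi3]$ and to $1$ on
$[\frac{2\pi}3,\pi]$. Let $\nu_B$ and $\nu_T$ (bottom and top) be the restrictions of
$\ell^{-1}G|u_1|a'(x_1)$ to $\{x_3<\frac\pi2\}$ and $\{x_3>\frac\pi2\}$. Let $\nu_L$ and
$\nu_R$ (left and right) be the restrictions of $\ell^{-1}G|u_3|a'(x_3)$ to $\{x_1<\frac\pi2\}$ and
$\{x_1>\frac\pi2\}$. All four functions are $O(1/\ell)$. The first two are supported within
distance $3\ell$ of the planes $x_3=0$ and $x_3=\pi$, respectively. The last two are supported at
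distance between $\sqrt\ell$ and $3\sqrt\ell$ from the vertical lines through $(0,0,0)$ and
$(\pi,0,0)$, respectively. Taking into account the signs of $u_1$ and $u_3$, we find
\begin{align*}
u\cdot\nabla[G\,a(x_1)]&=\ell(\nu_T-\nu_B),\\
u\cdot\nabla[G\,a(x_3)]&=\ell(\nu_L-\nu_R),\\
u\cdot\nabla[G\,a(x_1)a(x_3)]&=\ell(\nu_T-\nu_R).
\end{align*}
So the four functions have the same integral. It equals $1$, because $|u_1|$ is the absolute value of the
Jacobian of $(x_2,x_3)\mapsto(s_2/s_1,s_1^2z)$. Testing \eqref{resolvent} with the three
functions in brackets shows that for any two of the densities,
\begin{equation}\label{along}
\bigg|\int\psi\,(\nu-\nu')\,dx\bigg|\lesssim A^{-1}\ell^{-3/2}\sqrt m .
\end{equation}
The same is true in every mirror image of ${\mathcal B}$ across the planes of symmetry.
Next, the Sobolev inequality in the variable $x_3$ gives
\[
\bigg|\int\psi\,\nu_B\,dx-1\bigg|\lesssim\|\psi-1\|_{H^1({\mathcal B})}\lesssim\sqrt m+|k| .
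\]
Therefore, if $k_0$ is small and $\ell\ge\delta$, all four averages of $\psi$ have modulus at least $\frac12$.

We first move vertically, with $\ell=\delta$. Pass from $\nu_B$ to $\nu_T$, then to the
mirror image of $\nu_T$ across $x_3=\pi$, then to that of $\nu_B$, and finally reflect the
latter across $x_3=2\pi$. We arrive at the translate of $\nu_B$ by $2\pi{\bf e}_3$, so the
average of $\psi$ has been multiplied by $\ee^{2\pi ike_3}$. Two of these steps are controlled by
\eqref{along}. In each of the other two, integration of $\partial_3\psi$ over segments of length
at most $6\ell$ shows that the average changes by $O(\sqrt{\ell m})$. Thus
\begin{equation}\label{vertical}
|ke_3|\lesssim A^{-1/4}\sqrt m .
\end{equation}

Now we move horizontally, in the same way, using $\nu_L$, $\nu_R$, and the planes $x_1=\pi$ and
$x_1=2\pi$. Let $Y_\ell$ be the set of points with $0<x_3<\pi$ whose distance from one of the
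vertical lines through $(\pi,0,0)$ and $(2\pi,0,0)$ is between $\sqrt\ell$ and
$3\sqrt\ell$. In the two reflection steps, a point and its mirror image lie on the same
horizontal circle around one of these lines. Integrating $|\nabla\psi|$ over these circles, we see that the
average changes by at most
\[
C\ell^{-1/2}\int_{Y_\ell}|\nabla\psi|\,dx\lesssim\|\nabla\psi\|_{L^2(Y_\ell)} .
\]
The sets $Y_\ell$ with $\ell=16^{-j}\in[A^{-1/3},10^{-2}]$ are disjoint, and their number is comparable
to $N$. So one of them has $\|\nabla\psi\|_{L^2(Y_\ell)}^2\lesssim m/N$. For this
$\ell$, the right side of \eqref{along} is at most $\sqrt{m/A}$. We conclude that
$|ke_1|\lesssim\sqrt{m/N}$. The same holds for $e_2$, because the flow is invariant under the
exchange of $x_1$ and $x_2$. Together with \eqref{vertical}, this proves \eqref{claim}.
\medskip

{\it The upper bound.} We first construct an approximation of $\Phi$, in the spirit of the trial
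functions of \cite{FP}. Let $\sigma$ be smooth and odd, with $\sigma=1$ on $[\frac12,\infty)$.
Then $\Sigma(t)=\int_{-1}^t\tau\sigma'(\tau)\,d\tau$ vanishes for $|t|\ge\frac12$. For
$i=1,2,3$, $j\in\Zm$, and $|x_i-j\pi|\le\frac\pi2$ let
\[
\Psi_i=j\pi+\frac\pi2\sigma(t_i),\qquad t_i=\frac{\sin(x_i-j\pi)}{r_i},
\]
where $r_1=\sqrt{s_2^2+\eps}$, $r_2=\sqrt{s_1^2+\eps}$, and $r_3=\delta$. Each $\Psi_i-x_i$ is smooth and periodic. From
\eqref{derivs} we get $u\cdot\nabla t_1=-\eps\gamma t_1/r_1^2$ and
$u\cdot\nabla t_3=2\gamma t_3$. Hence
\[
Au\cdot\nabla\Psi_1=\partial_1\Big[(-1)^{j+1}\frac{\pi c_2c_3}{2r_1}\Sigma(t_1)\Big],\qquad
Au\cdot\nabla\Psi_3=\partial_3\Big[(-1)^{j}\frac{\pi c_1c_2}{\delta}\Sigma(t_3)\Big],
\]
and $\Psi_2$ is analogous to $\Psi_1$. For $i=1,2$ we have $r_i^2\asymp S+\eps$ on the set $\{|t_i|\le\frac12\}$.
Thus $\Psi=\sum_ie_i\Psi_i$ satisfies, with a smooth periodic vector field $E$,
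\begin{equation}\label{Psi-E}
Au\cdot\nabla\Psi=\nabla\cdot E,\qquad |\nabla\Psi|^2+|E|^2\lesssim\frac1{S+\eps}+V_0,\qquad
V_0=e_3^2A\,{\bf 1}_{\{|z|<\delta\}} .
\end{equation}
The function $\Phi-\Psi$ is periodic and $\cL(\Phi-\Psi)=\nabla\cdot(E-\nabla\Psi)$. Multiplying
this by $\Phi-\Psi$ and integrating gives $\sqrt D\le2\|\nabla\Psi\|_2+\|E\|_2\lesssim M$.

For KPP fronts an integral bound on $(S+\eps)^{-1}$ is not enough, because this function is
concentrated near vertical lines. We will use that the flow carries fluid from these lines to the
horizontal faces of the cells. For periodic $V\ge0$ let
$[V]=\sup_{x_1,x_2}\int_0^{2\pi}V\,dx_3$. The Sobolev inequality in $x_3$ shows that for periodic $w$,
\begin{equation}\label{form}
\int Vw^2dx\le C[V]\int\big(w^2+|\nabla w|^2\big)dx .
\end{equation}

\begin{lemma}\label{lem-lyap}
For large $A$ there are a periodic Lipschitz function $B$, a periodic Lipschitz vector field $F$, and
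periodic functions $W\ge(S+\eps)^{-1}$ and $V\ge0$, such that $[V]\lesssim N$ and almost everywhere
\[
Au\cdot\nabla B+\nabla\cdot F\ge W-V,\qquad|\nabla B|^2+|F|^2\lesssim N(W+N).
\]
\end{lemma}

Assuming this lemma, let $\zeta=-\lambda\Psi+\kappa\lambda^2B$ and
$J=\lambda E+\kappa\lambda^2F$, with $\kappa,\lambda>0$. By \eqref{Psi-E} and the lemma, there is a universal $C_2$ such that
\begin{align*}
|\nabla\zeta|^2+2|J|^2&\le C_2\lambda^2(W+V_0)+C_2\kappa^2\lambda^4N(W+N),\\
Au\cdot\nabla\zeta+\nabla\cdot J&\ge\kappa\lambda^2(W-V).
\end{align*}
Take $\kappa=2C_2$ and $\lambda=\lambda_0/M$ with $\lambda_0\le1/\kappa$. Then
\[
|\nabla\zeta|^2-Au\cdot\nabla\zeta\le V_1+\nabla\cdot J-2|J|^2,\qquad V_1=\kappa\lambda^2(V_0+V+N),
\]
and $[V_1]\lesssim\lambda_0^2$. Write the positive eigenfunction of $\cL$ corresponding to
$\mu(\lambda)$ as $\ee^\zeta w$, with $w$ periodic and Lipschitz. Multiply its equation by $\ee^{-\zeta}w$ and
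integrate over a periodicity cell. Since
$\int(\nabla\cdot J-2|J|^2)w^2dx\le\frac12\int|\nabla w|^2dx$, we obtain
\[
\mu(\lambda)\int w^2dx=\int\big(|\nabla\zeta|^2-Au\cdot\nabla\zeta\big)w^2dx-\int|\nabla w|^2dx
\le\int V_1w^2dx-\frac12\int|\nabla w|^2dx .
\]
If $\lambda_0$ is a small universal constant, \eqref{form} gives $\mu(\lambda)\le1$. Now
\eqref{var-pr} yields $\cea\le(1+f'(0))M/\lambda_0$. $\Box$

\subsection{The proof of Lemma \ref{lem-lyap}}

Let $h=Sz$ and $q=c_1c_2$. From \eqref{derivs} and \eqref{cell-flow} we have
\[
u\cdot\nabla S=-2\gamma S,\qquad u\cdot\nabla h=0,\qquad
u\cdot\nabla q=(s_1^2c_2^2+c_1^2s_2^2)\,c_3 .
\]
We will also use that $q^2\ge1-S$, $|\nabla S|^2\le4S$, and $\Delta S=4-4S$.

{\it Step 1.} Let
\[
b_0=\frac{\eps\gamma}{S+\eps},\qquad F_0=\frac{\nabla S}{2(S+\eps)} .
\]
Then $|\nabla b_0|^2+|F_0|^2\lesssim(S+\eps)^{-1}$. Since $\gamma^2\ge1-S-z^2$ and
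$u\cdot\nabla\gamma\ge-2z^2$, we have
\[
Au\cdot\nabla b_0\ge\frac{2S}{(S+\eps)^2}-\frac{4z^2}{S+\eps}-2,\qquad
\nabla\cdot F_0\ge\frac2{S+\eps}-\frac{2S}{(S+\eps)^2}-2 .
\]
Therefore
\begin{equation}\label{step1}
Au\cdot\nabla b_0+\nabla\cdot F_0\ge\frac2{S+\eps}-\frac{4z^2}{S+\eps}-4 .
\end{equation}

{\it Step 2.} We compensate for the second term on the right one scale at a time. For each
$\ell=2^j\eps\le4$ with $j\ge0$ let
\[
Q=\ell+\delta S,\qquad p=\frac{\delta S}Q\in[0,1),\qquad P=\frac Q{Q^2+h^2},\qquad
W_\ell=(1-p)(p+|z|)P,\qquad V_\ell=SP .
\]
If $S>0$ and $d=Q/S$, then $V_\ell=d/(d^2+\sin^2x_3)$, and so $[V_\ell]\le2\pi$.

Let $\alpha(x_3)=\arcsin(c_3)$. This function is Lipschitz, with $\alpha'z=-|z|$ and $\alpha c_3\ge c_3^2\ge1-|z|$. Define
\[
b_\ell=-\eps\,\ee^{2p}q\alpha P,\qquad F_\ell=2\,\ee^{2p}p^2q^2\alpha zP\,{\bf e}_3 .
\]
With $\widetilde P=P\,(Q^2-h^2)/(Q^2+h^2)\le P$, direct differentiation gives
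\begin{gather*}
u\cdot\nabla p=-2\gamma p(1-p),\qquad u\cdot\nabla P=2\gamma p\widetilde P,\qquad
\partial_3(zP)=c_3\widetilde P,\\
u\cdot\nabla(q\alpha)=\alpha\,u\cdot\nabla q-2q^2|z| .
\end{gather*}
It follows that
\[
Au\cdot\nabla b_\ell+\nabla\cdot F_\ell
=\ee^{2p}\Big[q^2\alpha c_3\,p(1-p)(4P-2\widetilde P)+2q^2(1-p^2)|z|P-\alpha(u\cdot\nabla q)P\Big].
\]
The first two terms in the bracket add up to at least
\[
2q^2(1-p)\big(p(1-|z|)+|z|\big)P\ge q^2W_\ell\ge W_\ell-2V_\ell ,
\]
and the third has modulus at most $2V_\ell$. Hence
\begin{equation}\label{step2}
Au\cdot\nabla b_\ell+\nabla\cdot F_\ell\ge W_\ell-CV_\ell .
\end{equation}

Next we bound $F_\ell$ and $\nabla b_\ell$, using $\eps P\le\eps/Q\le1-p$. Since
$p^2z^2P=\eps h^2P/Q^2\le\eps/Q$, we have $|F_\ell|^2\lesssim p^2(1-p)P\le W_\ell$. Also,
\[
|\nabla p|\le\frac{|\nabla Q|}Q,\quad
\frac{|\nabla P|}P\le\frac{|\nabla Q|}Q+\frac{2|\nabla h|}{\sqrt{Q^2+h^2}},\quad
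|\nabla Q|^2\le4\delta pQ,\quad|\nabla h|^2\le S^2+4|z||h| .
\]
Using $\eps S^2/Q^2=p^2$, we obtain
\begin{equation}\label{step2b}
|\nabla b_\ell|^2\lesssim\eps^2P^2+\eps P^2\Big(\frac{\eps\delta p}Q+\frac{\eps S^2}{Q^2}
+\frac{\eps|z|}Q\Big)\lesssim1+W_\ell .
\end{equation}

{\it Step 3.} We claim that
\begin{equation}\label{step3}
\frac{z^2}{S+\eps}\le1+16\sum_\ell W_\ell .
\end{equation}
This is clear when $|z|\le\delta$. Otherwise choose $\ell$ with
$\max\{\eps,|h|\}\le\ell\le2\max\{\eps,|h|\}$. Then $\delta S\le|h|\le\ell$, so
$p\le\frac12$ and $P\ge(4\ell)^{-1}\ge\frac18(S+\eps)^{-1}$. Thus
$16W_\ell\ge|z|/(S+\eps)$, which proves \eqref{step3}.

Finally, let
\[
B=b_0+65\sum_\ell b_\ell,\quad F=F_0+65\sum_\ell F_\ell,\quad
W=\frac1{S+\eps}+\sum_\ell W_\ell,\quad V=C\Big(1+\sum_\ell V_\ell\Big),
\]
with a large universal $C$. The first inequality of the lemma follows from \eqref{step1},
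\eqref{step2}, and \eqref{step3}. The sums have $O(N)$ terms, so $[V]\lesssim N$. The second
inequality follows from the Schwarz inequality, \eqref{step2b}, and the bounds on $\nabla b_0$, $F_0$, and $F_\ell$. $\Box$

\end{document}
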